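\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathrm h}
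\newcommand{\ii}{\mathrm i}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\XX}{\mathcal X}

\begin{document}

\title[Sato--Tate distributions in higher genus]
{Auto-correlation functions of Sato--Tate distributions in genus $3$ and in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Oh expanded the auto-correlation functions of the genus $2$ Sato--Tate distributions in irreducible symplectic characters. We find the coefficients in closed form, component by component, for all $410$ Sato--Tate groups of abelian threefolds, and we give a formula of bounded length for every closed subgroup of $\USp(2g)$. For nondegenerate groups, the coefficient indexed by $\lambda$ is a quasi-polynomial once the order of the subset sums of $\lambda$ is fixed. We prove that none of these case distinctions can be removed.
\end{abstract}

\maketitle

\section{Introduction}

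Since the work of Katz and Sarnak \cite{KS} and of Keating and Snaith \cite{KeS}, characteristic polynomials of random matrices have served as models for $L$-functions. For a closed subgroup $H\le\USp(2g)$ with Haar probability measure $d\gamma$, their distribution is recorded by the auto-correlation functions
\begin{equation}\label{eq-auto}
\int_H\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma,\qquad m\in\Z_{\ge1}.
\end{equation}
Every joint moment of the coefficients of the characteristic polynomial is a coefficient of one of these functions. For $H=\USp(2g)$ they were evaluated by Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}. Bump and Gamburd \cite{BG} used a dual Cauchy identity to identify the answer, up to a monomial, with a single irreducible character of $\Sp(2m)$.

Proper subgroups enter through the generalized Sato--Tate conjecture \cite{Se}. It predicts that the normalized Euler factors of an abelian variety of dimension $g$ are distributed like the characteristic polynomials in a closed subgroup of $\USp(2g)$, its Sato--Tate group. There are $52$ such groups for $g=2$ \cite{FKRS} and $410$ for $g=3$ \cite{FKS}, and most of them are disconnected.

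Lee and Oh \cite{LO} observed that the coefficients of \eqref{eq-auto} in the irreducible characters of $\Sp(2m)$ are the numbers $\m_\lambda(H)=\dim V_\lambda^H$, where $V_\lambda$ is the irreducible representation of $\USp(2g)$ with highest weight $\lambda$. They determined these numbers for $g\le2$ by means of crystals, and later treated some subgroups of $\U(2)$ and $\U(3)$ \cite{LO2}. For $g=3$, Fit\'e, Kedlaya and Sutherland computed averages of individual characters by machine \cite[\S6]{FKS}, and asked for closed expressions for the moments \cite[\S1]{FKS}.

\medskip

In this paper we first determine all the coefficients in genus $3$.

\begin{theorem}\label{thm-1}
Let $H\le\USp(6)$ be one of the $410$ Sato--Tate groups, or any closed subgroup with the same identity component as one of them. Then, for every $m\in\Z_{\ge1}$,
\[
\int_H\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma=(x_1\cdots x_m)^3\sum_\lambda\m_\lambda(H)\,\chi^{\Sp(2m)}_{\tilde\lambda},
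\qquad
\m_\lambda(H)=\frac1{|\pi_0(H)|}\sum_{C\in\pi_0(H)}\m_\lambda(C).
\]
Here $m\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, the sum $|\lambda|$ is even, and $\tilde\lambda=(3^{m-\lambda_1},2^{\lambda_1-\lambda_2},1^{\lambda_2-\lambda_3})$. The contribution $\m_\lambda(C)$ of each component $C$ is given by one of the sixteen closed formulae in Table \ref{tab-main}.
\end{theorem}

The formula belonging to a component is read off from any one matrix in it, using Table \ref{tab-types}. We do not reproduce the lists of components of the $410$ groups, for which we refer to \cite{FKS}.

The formulae in \cite{LO} are quasi-polynomials on the open dominant cone, whereas ours change along the plane $\lambda_1=\lambda_2+\lambda_3$. Our second theorem solves the problem in every genus and accounts for this difference. A \emph{cell} is a maximal set of dominant vectors $\lambda\in\R^g$ on which the sign of $\xi\cdot\lambda$ is constant for every $\xi\in\{0,\pm1\}^g$. We call $H$ \emph{nondegenerate} if the distinct nonzero weights of its identity component $H^0$ on $\C^{2g}$, taken up to sign, are linearly independent. This holds whenever $H^0$ is a product of classical groups acting through copies of their standard representations and duals. In particular it holds for all Sato--Tate groups of abelian varieties of dimension at most $3$.

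\begin{theorem}\label{thm-2}
Let $g\ge1$, and let $H\le\USp(2g)$ be any closed subgroup.
\begin{enumerate}
\item The coefficient $\m_\lambda(H)$ is the average, over the components of $H$, of the explicit finite sums \eqref{eq-general}. The number of terms is independent of $\lambda$ and $m$.
\item If $H$ is nondegenerate, then $\m_\lambda(H)$ is a quasi-polynomial in $\lambda$ on each cell.
\item For the Sato--Tate group $\U(1)^g$, the quasi-polynomials on the open cells are pairwise distinct.
\end{enumerate}
\end{theorem}

There are $1,1,2,14,516$ open cells for $g=1,\dots,5$ \cite{Ma}, and at least $3^{g(g-1)/2}/(2^gg!)$ in general. Thus a single quasi-polynomial on the open dominant cone cannot be expected for any $g\ge3$.

For connected subgroups, formulae like (1) come from Kostant's branching formula \cite[Theorem 8.2.1]{GW} and residue formulae for partition functions \cite{BV,BVW}. We adapt this method to arbitrary components. Piecewise quasi-polynomiality is due to Meinrenken and Sjamaar \cite{MS}. Kumar and Prasad \cite{KP} proved (2) for the maximal torus and noted that their argument applies to other subgroups, without a description of the chambers. We follow their argument and supply that description.

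\medskip

As in genus $2$, single components yield identities of symplectic characters. Here are two of them.

\begin{corollary}\label{cor-id}
With $\lambda$ and $\tilde\lambda$ as in Theorem \ref{thm-1}, we have, for all $m\in\Z_{\ge1}$ and $b\in\C^\times$,
\begin{align*}
\bigl(\chi^{\Sp(2m)}_{(1^m)}\bigr)^2\prod_{i=1}^m(x_i+x_i^{-1})
&=\sum_{\min(\lambda_1-\lambda_2,\lambda_3)\ \mathrm{even}}(-1)^{(\lambda_1-\lambda_2-\lambda_3)/2}(\lambda_2-\lambda_3+1)\,\chi^{\Sp(2m)}_{\tilde\lambda},\\
\chi^{\Sp(2m)}_{(1^m)}\prod_{i=1}^m(x_i^2-b^2-b^{-2}+x_i^{-2})
&=\sum_\lambda\sigma\,[\tfrac e2]_{b^2}\Bigl([q]_b[\tfrac{p-1}2]_{b^2}-[p]_b[\tfrac{q-1}2]_{b^2}\Bigr)\chi^{\Sp(2m)}_{\tilde\lambda},
\end{align*}
where $p,e,q,\sigma$ are attached to $\lambda$ in Section \ref{sec-g3}.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec-st} sorts the components of the genus $3$ groups into types, and Section \ref{sec-dc} reduces \eqref{eq-auto} to averages of characters. Section \ref{sec-proto} illustrates the method on one family of components. The formulae for $g=3$ are stated in Section \ref{sec-g3}, and Theorem \ref{thm-2} is proved in Section \ref{sec-all}. The computations for $g=3$ are carried out in Section \ref{sec-br}.

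\begin{convention}
We use the following notation.
\begin{enumerate}
\item[(i)] We put $\delta(P)=1$ if $P$ holds and $\delta(P)=0$ if not. We write $\ii=\sqrt{-1}$ and $\omega=e^{2\pi\ii/3}$. A quasi-polynomial on a lattice is a function that is polynomial on each coset of some sublattice of finite index.
\item[(ii)] The character of $V_\lambda$ is $\chi_\lambda$, and $\ell:=\lambda+\rho$ with $\rho=(g,\dots,1)$.
\item[(iii)] For $n\in\Z$, $[n]_t$ is the Laurent polynomial $(t^n-t^{-n})/(t-t^{-1})$.
\item[(iv)] For finite multisets $X,Y\subset\C$, define $\h_n(X;Y)$ by
\[
\sum_{n\ge0}\h_n(X;Y)z^n=\prod_{y\in Y}(1-yz)\prod_{x\in X}(1-xz)^{-1},
\]
and put $\h_n=0$ for $n\notin\Z_{\ge0}$. An empty $Y$ may be omitted.
\item[(v)] For a rational function $R(u)$, $\CT R$ is the constant term of its expansion at $u=\infty$, and $\langle R\rangle_Y:=\CT\bigl(R\prod_{y\in Y}(1-yu^{-2})\bigr)$. Thus
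\begin{equation}\label{eq-ct}
\Bigl\langle u^n\prod_{x\in X}(1-xu^{-2})^{-1}\Bigr\rangle_Y=\h_{n/2}(X;Y).
\end{equation}
\end{enumerate}
\end{convention}

For integers $n>|Y|-|X|$, the number $\h_n(X;Y)$ is the sum of the residues at the points of $X$ of $z^{n+|X|-|Y|-1}\prod(z-y)/\prod(z-x)$. It is therefore an elementary expression of bounded length, and a quasi-polynomial in $n$ when $X$ consists of roots of unity.

\section{Sato--Tate groups}\label{sec-st}

In this section we describe the distribution of eigenvalues on each component of a genus $3$ group.

\medskip

Write $\U(1)_n$ and $\SU(2)_n$ for the diagonal copies of $\U(1)$ and $\SU(2)$ in $\SU(2)^n\le\USp(2n)$. By \cite{FKS}, there are $14$ identity components for $g=3$. One is $\U(3)$. The other thirteen are the block diagonal products, of total size $6$, of factors
\[
\USp(6),\qquad\USp(4),\qquad\SU(2)_n,\qquad\U(1)_n\qquad(n=1,2,3).
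\]

The \emph{type} of a random matrix in $\USp(2n)$ with eigenvalues $t_1^{\pm1},\dots,t_n^{\pm1}$ is the functional that sends $f$ to the average of $f(t_1,\dots,t_n)$. Here $f$ runs over the Laurent polynomials invariant under permutations and inversions of the variables. The type of a direct sum of independent random matrices is written as a product.

\begin{definition}
Define functionals
\[
\mathsf E(a_1,\dots,a_n;Y):f\mapsto\langle f(a_1u,\dots,a_nu)\rangle_Y,\qquad
\mathsf K(b):f\mapsto f(b,-b),\qquad \mathsf J:f\mapsto f(\ii).
\]
Put $\mathsf U:=\mathsf E(1;\emptyset)$, $\mathsf S:=\mathsf E(1;\{1\})$ and $\mathsf B(a;Y):=\mathsf E(a,a^{-1};Y)$. The type of $\USp(2n)$ is denoted by $\mathsf{Sp}_{2n}$.
\end{definition}

Thus $\mathsf U$ is the type of $\U(1)$, and $\mathsf S$ is that of $\SU(2)$ by the Weyl integration formula. Note that $\mathsf{JJ}=\mathsf K(\ii)$.

\begin{proposition}\label{prop-types}
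Let $H^0$ be one of the thirteen products above, and let $\gamma\in\USp(6)$ normalize $H^0$. Then $\gamma$ permutes the factors of $H^0$, and the type of $\gamma H^0$ is a product with one term for each cycle. If a cycle has length $d$ and contains the factor $K$, acting on the subspace $V_K$, then its term is given by Table \ref{tab-types}.
\end{proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|}
\hline
$K$&$d$&coset of $\gamma^d|_{V_K}$&type\\ \hline
$\USp(2n)$&$1$&&$\mathsf{Sp}_{2n}$\\
$\SU(2)$&$1,2,3$&&$\mathsf S$,\ \ $\mathsf B(\ii;\{\pm1\})$,\ \ $\mathsf E(1,\omega,\omega^2;\{1,\omega,\omega^2\})$\\
$\U(1)$&$1,2,3$&centralizes $K$&$\mathsf U$,\ \ $\mathsf B(\ii;\emptyset)$,\ \ $\mathsf E(1,\omega,\omega^2;\emptyset)$\\
$\U(1)$&$1,2,3$&inverts $K$&$\mathsf J$,\ \ $\mathsf K(e^{\pi\ii/4})$,\ \ $\mathsf K(e^{\pi\ii/6})\mathsf J$\\
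$\U(1)_n$&$1$&contains $\mathrm{diag}(R,\overline R)$, $R\in\SU(n)$&$\mathsf E(a_1,\dots,a_n;\emptyset)$\\
$\U(1)_n$&$1$&inverts $K$&$\mathsf K(b)$ if $n=2$,\ \ $\mathsf K(b)\mathsf J$ if $n=3$\\
$\SU(2)_n$&$1$&contains $I_2\otimes R$, $R\in\SO(n)$&$\mathsf E(a_1,\dots,a_n;\{1\})$\\
$\SU(2)_2$&$1$&contains $I_2\otimes R$, $R$ a reflection&$\mathsf B(\ii;\{-1\})$\\ \hline
\end{tabular}
\medskip
\caption{Types of cycles. Here $n=2,3$, the $a_i$ are the eigenvalues of $R$, and $b$ is read off from the eigenvalues of $\gamma|_{V_K}$.}\label{tab-types}
\end{table}

\begin{proof}
Each $V_K$ is the sum of an $H^0$-isotypic subspace of $\C^6$ and the dual one. Hence $\gamma$ permutes the subspaces $V_K$ and the factors. Different cycles give independent blocks of a random element $\gamma'\in\gamma H^0$. On one block, $\det(I-x\gamma')=\det(I-x^d\gamma'^d|_{V_K})$, and $\gamma'^d|_{V_K}$ is uniformly distributed on a coset of $K$ in its normalizer.

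Let $d=1$. An element normalizing $\U(1)_n$ either centralizes or inverts it. In the first case it lies in $\U(n)=\U(1)_n\SU(n)$, and the type is clear. In the second case $u^{-1}\gamma u=\gamma u^2$ for $u\in\U(1)_n$, so all elements of the coset are conjugate, including $\gamma$ and $-\gamma$. Their characteristic polynomial is therefore even and reciprocal. For $n=1,2,3$ its roots are respectively $\{\pm\ii\}$, $\{\pm b^{\pm1}\}$ and $\{\pm b^{\pm1},\pm\ii\}$ for some $b$.

The normalizer of $\SU(2)_n$ is $\SU(2)\otimes\operatorname O(n)$. The coset of $I_2\otimes R$ has eigenvalues $(a_iu)^{\pm1}$, with weight $1-u^{-2}$. If $n$ is odd we may assume $\det R=1$. For a reflection in $\operatorname O(2)$, replace $u$ by $\ii u$.

If $d>1$, then $K$ is $\U(1)$ or $\SU(2)$. The eigenvalues on the block are the $d$-th roots of the eigenvalues $v^{\pm1}$ of $\gamma'^d|_{V_K}$. In the inverting case $v=\ii$. Otherwise substitute $v=-u^2$ for $d=2$ and $v=u^3$ for $d=3$.
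\end{proof}

\section{Dual Cauchy identity}\label{sec-dc}

For $m\ge\lambda_1\ge\dots\ge\lambda_g\ge0$, put $\tilde\lambda=(g^{m-\lambda_1},(g-1)^{\lambda_1-\lambda_2},\dots,1^{\lambda_{g-1}-\lambda_g})$. The dual Cauchy identity of Jimbo--Miwa and Howe (see \cite{BG} or \cite[Proposition 3.1]{LO}) reads
\begin{equation}\label{eq-dc}
\prod_{i=1}^m\prod_{j=1}^g(x_i+x_i^{-1}+t_j+t_j^{-1})=\sum_{\lambda_1\le m}\chi_\lambda(t_1,\dots,t_g)\,\chi^{\Sp(2m)}_{\tilde\lambda}(x_1^{\pm1},\dots,x_m^{\pm1}).
\end{equation}
For a component $C$ of a closed subgroup $H\le\USp(2g)$, let $\m_\lambda(C)$ be the average of $\chi_\lambda$ over $C$. It is the trace on $V_\lambda^{H^0}$ of any element of $C$, and $\m_\lambda(H)$ is the mean of these numbers. The following is the componentwise form of \cite[Proposition 3.3]{LO}.

\begin{proposition}\label{prop-dc}
For the invariant probability measure on $C$, we have
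\[
\int_C\prod_{j=1}^m\det(I+x_j\gamma)\,d\gamma=(x_1\cdots x_m)^g\sum_{\lambda_1\le m}\m_\lambda(C)\,\chi^{\Sp(2m)}_{\tilde\lambda}.
\]
If $-I\in H^0$, then $\m_\lambda(C)=0$ for odd $|\lambda|$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq-dc} by $(x_1\cdots x_m)^g$ and integrate. For the last assertion, note that $-I$ acts on $V_\lambda$ by $(-1)^{|\lambda|}$.
\end{proof}

\section{Prototype: twists of powers of an elliptic curve}\label{sec-proto}

The types $\mathsf E(a_1,\dots,a_g;Y)$ arise from twists of the $g$-th power of an elliptic curve. We treat them for all $g$. The method is to split Weyl's formula into finitely many rational functions of one variable, and to apply \eqref{eq-ct} to each of them.

For $k\in\Z^g$, consider the Laurent polynomial
\[
\mathrm s(k;a):=\det\bigl(a_j^{k_i-1}\bigr)\Big/\prod_{i<j}(a_i-a_j).
\]

\begin{proposition}\label{prop-E}
Write $\epsilon\ell=(\epsilon_1\ell_1,\dots,\epsilon_g\ell_g)$ and $N=g(g+1)/2$. The value of $\mathsf E(a_1,\dots,a_g;Y)$ on $\chi_\lambda$ is
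\[
\sum_{\epsilon\in\{\pm1\}^g}\epsilon_1\cdots\epsilon_g\;\mathrm s(\epsilon\ell;a)\;\h_{(\epsilon\cdot\ell-N)/2}\bigl(\{a_i^{-1}a_j^{-1}\}_{i\le j};Y\bigr).
\]
\end{proposition}

\begin{proof}
The Weyl denominator is $t_1\cdots t_g\prod_{i<j}(t_i-t_j)\prod_{i\le j}(1-t_i^{-1}t_j^{-1})$. Expanding the numerator $\det(t_j^{\ell_i}-t_j^{-\ell_i})$ by linearity in the rows gives
\[
\chi_\lambda(t)=\sum_\epsilon\epsilon_1\cdots\epsilon_g\,\mathrm s(\epsilon\ell;t)\prod_{i\le j}(1-t_i^{-1}t_j^{-1})^{-1}.
\]
The function $\mathrm s(\epsilon\ell;t)$ is homogeneous of degree $\epsilon\cdot\ell-N$. Put $t_i=a_iu$ and use \eqref{eq-ct}.
\end{proof}

\section{Main results: case $g=3$}\label{sec-g3}

We now fix the notation for the formulae of Theorem \ref{thm-1}. Assume that $|\lambda|$ is even, and recall that $\ell=(\lambda_1+3,\lambda_2+2,\lambda_3+1)$. The symbol $\cyc$ denotes the sum over $(i,j,k)=(1,2,3),(2,3,1),(3,1,2)$. Put
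\[
n_k:=\tfrac12(\ell_1+\ell_2+\ell_3)-\ell_k,\qquad o_k:=\delta(\ell_k\text{ odd}),\qquad
(c_1,c_2,c_3):=(n_3-n_2,\ n_2-|n_1|,\ |n_1|).
\]
Thus $c_1=\lambda_2-\lambda_3+1$, $c_2=\min(\lambda_1-\lambda_2,\lambda_3)+1$ and $c_3=\frac12|\lambda_1-\lambda_2-\lambda_3|$.

If exactly one $\ell_k$ is even, call it $e$ and call the other two $p>q$. Put $\sigma=1$ if $e=\ell_2$, and $\sigma=-1$ otherwise. In the remaining case all $\ell_k$ are even, and every expression with the factor $\sigma$ is to be read as $0$. For $\mathsf X=\mathsf S,\mathsf U,\mathsf J$ put $\varepsilon_{\mathsf X}=0,1,-1$ respectively. Then, with $0^0=1$,
\begin{equation}\label{eq-eps}
\mathsf X\bigl([2k+1]_t\bigr)=\varepsilon_{\mathsf X}^k\qquad(k\ge0).
\end{equation}

For the types involving $\mathsf B(a;Y)$, let $A=a+a^{-1}$, and let $X_r$ consist of $1$ and of $r$ copies each of $a^2$ and $a^{-2}$. For $n\in\Z$ define
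\begin{align*}
F_r(n)&:=\sgn(n)\,\h_{(|n|-1)/2-r}(X_r;Y),\qquad\qquad G_r(n):=\h_{|n|-1-r}(X_r\sqcup\{1\};Y),\\
\Psi(n)&:=\sgn(n)\,\h_{(|n|-5)/2}(X_1\sqcup\{-a^2,-a^{-2}\};Y),\\
\Theta(n)&:=(2-A^2)G_2(n)+A^2(4-A^2)G_3(n),\\
\Gamma(n)&:=F_2(n)+2A^2F_3(n)+2A\bigl(F_3(n+1)+F_3(n-1)\bigr).
\end{align*}
Finally define
\begin{gather*}
\beta(n):=\binom{\lfloor|n|/2\rfloor+2}5+\binom{\lceil|n|/2\rceil+2}5,\qquad
\phi(n):=\sgn(n)\,\delta(n\text{ odd})\binom{(|n|+3)/2}4,\\
\kappa(n):=\sgn(n)\binom{\lceil|n|/4\rceil}2,\\
\Omega(n):=2\kappa(e-n)+2\kappa(n)-\kappa(e+1)-\kappa(e-1)+\tfrac14\,\delta(4\nmid e)\,(1-n[n]_\ii).
\end{gather*}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|}
\hline
type of $C$&$\m_\lambda(C)$\\ \hline
$\mathsf{Sp}_6$&$\delta(\lambda=0)$\\
$\mathsf{Sp}_4\mathsf X$&$\delta(\lambda_3=0)\,\varepsilon_{\mathsf X}^{(\lambda_1-\lambda_2)/2}$\\
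$\U(3)$&$\delta(\lambda\in2\Z^3)$\\
$N(\U(3))\setminus\U(3)$&$(-1)^{|\lambda|/2}\,\delta(\lambda\in2\Z^3)$\\ \hline
$\mathsf E(a_1,a_2,a_3;Y)$&$\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\,\mathrm s(\epsilon\ell;a)\,\h_{(\epsilon\cdot\ell-6)/2}(\{a_i^{-1}a_j^{-1}\}_{i\le j};Y)$\\ \hline
$\mathsf B(a;Y)\mathsf S$&$\cyc([n_j]_a^2-[n_i]_a^2)\,G_1(n_k)$\\
$\mathsf B(a;Y)\mathsf U$&$\cyc\bigl\{([n_j]_a^2-[n_i]_a^2)\,\Theta(n_k)-\tfrac12([2n_j]_a-[2n_i]_a)\,\Gamma(2n_k)$\\
&$\qquad\quad+[\ell_i-\ell_j]_a\Gamma(\ell_i+\ell_j)-[\ell_i+\ell_j]_a\Gamma(\ell_i-\ell_j)\bigr\}$\\
$\mathsf B(a;Y)\mathsf J$&$\cyc[\ell_k]_\ii\bigl([\ell_i-\ell_j]_a\Psi(\ell_i+\ell_j)-[\ell_i+\ell_j]_a\Psi(\ell_i-\ell_j)\bigr)$\\ \hline
$\mathsf K(b)\mathsf X$&$\sigma\,[e/2]_{b^2}\bigl([q]_b\,\h_{(p-3)/2}(b^2,b^{-2},\varepsilon_{\mathsf X})-[p]_b\,\h_{(q-3)/2}(b^2,b^{-2},\varepsilon_{\mathsf X})\bigr)$\\ \hline
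$\mathsf{SSS}$&$c_1\,\delta(c_3=0)$\\
$\mathsf{SSU}$&$c_1c_2$\\
$\mathsf{SSJ}$&$(-1)^{c_3}c_1\,\delta(c_2\text{ odd})$\\
$\mathsf{SUU}$&$\frac1{12}c_1c_2(3c_1c_2+6c_1c_3+6c_2c_3+2c_2^2+4)+\frac14\delta(c_1c_2\text{ odd})$\\
$\mathsf{SUJ}$&$\frac12(-1)^{c_3}c_1\,\delta(c_2\text{ odd})+\frac12\bigl(\sin\frac{\pi n_3}2-\sin\frac{\pi n_2}2\bigr)\bigl(\cos\frac{\pi n_2}2-\cos\frac{\pi n_1}2\bigr)$\\
$\mathsf{UUJ}$&$\sigma\bigl([q]_\ii\,\Omega(p)-[p]_\ii\,\Omega(q)\bigr)$\\
$\mathsf{UUU}$&$2\cyc(\ell_i-\ell_j)\bigl(\beta(\ell_i+\ell_j)-\beta(\ell_i-\ell_j)-\beta(2n_k)\bigr)$\\
&$\quad+\,4\cyc\bigl(\phi(\ell_i-\ell_j)+(o_i-o_j)\phi(\ell_k)\bigr)-\frac1{12}\det\bigl(\ell_i,\ \ell_i^3,\ \lfloor\ell_i^2/4\rfloor\bigr)_{i=1,2,3}$\\ \hline
\end{tabular}
\medskip
\caption{Coefficients $\m_\lambda(C)$ for even $|\lambda|$, with $\mathsf X\in\{\mathsf S,\mathsf U,\mathsf J\}$}\label{tab-main}
\end{table}

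\begin{theorem}[Theorem \ref{thm-1}]\label{thm-g3}
Let $H\le\USp(6)$ be a closed subgroup whose identity component is one of the $14$ groups of Section \ref{sec-st}. Then the type of every component $C$ of $H$ occurs in Table \ref{tab-main}. The number $\m_\lambda(C)$ is the listed value if $|\lambda|$ is even, and is $0$ otherwise.
\end{theorem}

\begin{proof}
All $14$ groups contain $-I$, which settles the case of odd $|\lambda|$. The group $\U(3)$ has index $2$ in its normalizer, and both cosets are listed. For the other groups, Proposition \ref{prop-types} shows that the type of $C$ is one of the following:
\begin{itemize}
\item $\mathsf{Sp}_6$ or $\mathsf E(a_1,a_2,a_3;Y)$;
\item one of $\mathsf{Sp}_4,\mathsf B(a;Y),\mathsf K(b)$ times one of $\mathsf S,\mathsf U,\mathsf J$;
\item a product of three of $\mathsf S,\mathsf U,\mathsf J$.
\end{itemize}
Since $\mathsf{JJ}=\mathsf K(\ii)$, all of these occur in the table. The row $\mathsf E$ is Proposition \ref{prop-E}, and the other rows are proved in Section \ref{sec-br}.
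\end{proof}

Together with Proposition \ref{prop-dc}, this proves Theorem \ref{thm-1}.

\begin{proof}[Proof of Corollary \ref{cor-id}]
Apply $\mathsf{SSJ}$ and $\mathsf K(b)\mathsf S$ to \eqref{eq-dc}. The left side is a product over the variables $t_j$. A factor $\mathsf S$ contributes $\chi^{\Sp(2m)}_{(1^m)}$, by \eqref{eq-dc} for $g=1$, while $\mathsf J$ and $\mathsf K(b)$ are substitutions. The right side is given by Table \ref{tab-main}, since $\h_{k-1}(b^2,b^{-2},0)=[k]_{b^2}$ for $k\ge0$.
\end{proof}

\begin{example}
Let $H$ be the normalizer in $\USp(6)$ of the group generated by $\U(1)_3$ and Klein's simple subgroup of order $168$ in $\SU(3)$. Then $\pi_0(H)\cong\operatorname{PGL}_2(\mathbb F_7)$. Outside the simple group there are $28$, $56$ and $84$ elements of orders $2$, $6$ and $8$. For such a component, of type $\mathsf K(b)\mathsf J$, the order is twice that of $-b^2$. With $\zeta=e^{2\pi\ii/7}$, it follows that $336\,\m_\lambda(H)$ is the value on $\chi_\lambda$ of
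\begin{align*}
&\mathsf E(1,1,1;\emptyset)+21\,\mathsf E(1,-1,-1;\emptyset)+56\,\mathsf E(1,\omega,\omega^2;\emptyset)+42\,\mathsf E(1,\ii,-\ii;\emptyset)+48\,\mathsf E(\zeta,\zeta^2,\zeta^4;\emptyset)\\
&\qquad+28\,\mathsf K(\ii)\mathsf J+56\,\mathsf K(e^{\pi\ii/6})\mathsf J+84\,\mathsf K(e^{\pi\ii/4})\mathsf J.
\end{align*}
For $\lambda=(2,0,0)$ the two lines give $168$ and $-168$, so $\m_\lambda(H)=0$. For $\lambda=(2,2,0)$ both give $168$, so $\m_\lambda(H)=1$.
\end{example}

\section{Main results: arbitrary genus}\label{sec-all}

In this section we prove Theorem \ref{thm-2}. Let $T$ be the diagonal torus of $\USp(2g)$, with Weyl group $W$ and positive roots $\Delta^+$. Let $H$ be any closed subgroup, and let $T_H$ be a maximal torus of $H^0$.

\subsection{A formula for every component}
Let $\mathfrak n$ be the sum of the root spaces of $H^0$ for a choice of positive roots. Each component $C$ contains an element $\gamma_0$ normalizing $T_H$ and $\mathfrak n$. Let $S$ be the identity component of the centralizer of $\gamma_0$ in $T_H$. A power of $\gamma_0$ lies in $T_H$, so a further power lies in $S$. After multiplying $\gamma_0$ by an element of $S$, we may therefore assume that it has finite order.

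We need a form of the Weyl integration formula for disconnected groups (compare \cite{We}).

\begin{lemma}\label{lem-int}
If $\chi$ is the character of a representation $V$ of $H$, then
\[
\int_C\chi(\gamma)\,d\gamma=\int_S\chi(\gamma_0s)\det(1-\gamma_0s\mid\mathfrak n^*)\,ds.
\]
\end{lemma}

\begin{proof}
The right side is the alternating sum of the traces of $\gamma_0$ on the spaces $(\bigwedge^k\mathfrak n^*\otimes V)^S$. The element $\gamma_0$ permutes the $T_H$-weight spaces, and only the weights it fixes contribute. Since $\operatorname{Lie}T_H=\operatorname{Lie}S\oplus(1-\operatorname{Ad}\gamma_0)\operatorname{Lie}T_H$, a fixed weight that is trivial on $S$ is zero. So we may replace $S$-invariants by $T_H$-invariants, and then pass to the cohomology $H^k(\mathfrak n,V)^{T_H}$.

Let $\rho_H$ be the half sum of the positive roots of $H^0$. By Kostant's theorem \cite{Ko}, the $k$-th $\mathfrak n$-cohomology of the irreducible $H^0$-module of highest weight $\mu$ has the weights $w(\mu+\rho_H)-\rho_H$, each once, where $w$ runs over the Weyl group elements of length $k$. Such a weight is zero only for $w=1$ and $\mu=0$. What remains is the trace of $\gamma_0$ on $V^{H^0}$, which is the left side.
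\end{proof}

The sum of the positive coroots of $H^0$ is fixed by $\gamma_0$. Perturbing it, we find a real cocharacter $\eta$ of $S$ that is positive on the weights of $\mathfrak n$ and is not killed by any nonzero weight of $S$ in $\mathfrak{sp}_{2g}$. The centralizer $L$ of $S$ in $\USp(2g)$ is connected, so $\gamma_0$ and $S$ lie in a common maximal torus. After a conjugation, we assume that this torus is $T$ and that $\eta$ is dominant.

Write $\bar\mu$ for the restriction of a weight $\mu$ to $S$, and put
\[
\Delta_1=\{\alpha\in\Delta^+:\bar\alpha\ne0\},\qquad W^L=\{w\in W:w^{-1}(\Delta^+\setminus\Delta_1)\subset\Delta^+\}.
\]
The space $\mathfrak n$ lies in the sum of the root spaces for $\Delta_1$, and is stable under the abelian group $\langle\gamma_0,S\rangle$. Hence there is a subset $\Delta_H\subset\Delta_1$ such that $\det(1-t\mid\mathfrak n^*)=\prod_{\alpha\in\Delta_H}(1-t^{-\alpha})$ for $t\in\gamma_0S$. Put $\Sigma=\Delta_1\setminus\Delta_H$, and let $\Lambda$ be the lattice generated by the $\bar\alpha$ with $\alpha\in\Sigma$. A subset $B\subset\Sigma$ is a \emph{basis} if the family $\bar B=(\bar\alpha)_{\alpha\in B}$ is a basis of $\Lambda\otimes\R$.

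Choose rational numbers $\tau_\alpha\in(0,1)$ for $\alpha\in\Sigma$, and put $\tau=\sum\tau_\alpha\bar\alpha$. Let $\tau_B$ be the linear form with $\tau_B(\bar\alpha)=\tau_\alpha$ for $\alpha\in B$. By avoiding finitely many hyperplanes we arrange two things for every basis $B$: no point of $\Lambda+\tau$ has a zero coordinate with respect to $\bar B$, and $\tau_B(\bar\alpha)\ne\tau_\alpha$ for $\alpha\notin B$.

Let $Z_B$ be the finite set of characters $\zeta:\Lambda\to\C^\times$ with $\zeta(\bar\alpha)=\gamma_0^{-\alpha}$ for $\alpha\in B$. For $\nu\in\Lambda$ define
\[
p_B(\nu):=\frac1{|Z_B|}\sum_{\zeta\in Z_B}\zeta(\nu)\,\operatorname*{Res}_{z=0}\frac{e^{z\tau_B(\nu)}}{\prod_{\alpha\in\Sigma\setminus B}\bigl(1-\gamma_0^{-\alpha}\zeta(\bar\alpha)^{-1}e^{z(\tau_\alpha-\tau_B(\bar\alpha))}\bigr)}\,\frac{dz}z,
\]
and put $p_B(\nu)=0$ for $\nu\notin\Lambda$. On $\Lambda$ this is a quasi-polynomial of degree at most $|\Sigma\setminus B|$.

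\begin{theorem}[Theorem \ref{thm-2} (1)]
Put $\nu_w=\overline{w\ell-\rho}$, and let $\chi^L_\mu$ be the irreducible character of $L$ with highest weight $\mu$, given by Weyl's formula. Then
\begin{equation}\label{eq-general}
\m_\lambda(C)=\sum_{w\in W^L}\ \sum_{B\ \mathrm{basis}}\sgn(w)\,\chi^L_{w\ell-\rho}(\gamma_0)\;\delta\bigl(\nu_w+\tau\in\R_{>0}\bar B\bigr)\;p_B(\nu_w),
\end{equation}
where $\R_{>0}\bar B$ is the set of positive linear combinations of $\bar B$.
\end{theorem}

\begin{proof}
Grouping the terms of Weyl's formula by cosets of the Weyl group of $L$ gives
\[
\chi_\lambda(t)\prod_{\alpha\in\Delta_1}(1-t^{-\alpha})=\sum_{w\in W^L}\sgn(w)\,\chi^L_{w\ell-\rho}(t).
\]
Put $t=\gamma_0s$. As $S$ is central in $L$, we have $\chi^L_\mu(\gamma_0s)=\chi^L_\mu(\gamma_0)s^{\bar\mu}$. All $\bar\alpha$ with $\alpha\in\Sigma$ are positive on $\eta$, so the corresponding factors can be inverted as formal geometric series. Taking the constant term in $s$ and using Lemma \ref{lem-int}, we obtain
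\[
\m_\lambda(C)=\sum_{w\in W^L}\sgn(w)\,\chi^L_{w\ell-\rho}(\gamma_0)\,\mathcal P(\nu_w),\qquad
\mathcal P(\nu):=\sum_{\substack{k\in\Z_{\ge0}^\Sigma\\ \sum k_\alpha\bar\alpha=\nu}}\ \prod_{\alpha\in\Sigma}\gamma_0^{-k_\alpha\alpha}.
\]

It remains to evaluate $\mathcal P(\nu)$ for $\nu\in\Lambda$. The sum runs over the integer points of the rational polytope
\[
\Pi=\Bigl\{k\in\R^\Sigma:\ \sum k_\alpha\bar\alpha=\nu,\quad k_\alpha\ge-\tau_\alpha\Bigr\}.
\]
By the choice of $\tau$, the vertices of $\Pi$ correspond bijectively to the bases $B$ with $\nu+\tau\in\R_{>0}\bar B$. The tangent cone at such a vertex is obtained by dropping the inequalities indexed by $B$. Brion's theorem \cite{Br,BR} states that the generating function $\sum y^k$ of the integer points of a rational polytope is the sum of the rational generating functions of its tangent cones at the vertices.

Let $\zeta$ run over the characters of $\Lambda$ with $\zeta(\bar\alpha)=y_\alpha$ for $\alpha\in B$. For $\nu'=\sum_{\alpha\in B}k_\alpha\bar\alpha\in\Lambda$, the mean of $\zeta(\nu')$ is $\prod_{\alpha\in B}y_\alpha^{k_\alpha}$ if all these $k_\alpha$ are integers, and is $0$ otherwise. Apply this to $\nu'=\nu-\sum_{\alpha\notin B}k_\alpha\bar\alpha$ and sum over the integers $k_\alpha\ge0$, $\alpha\notin B$. We find that the generating function of the cone is the mean of
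\[
\zeta(\nu)\prod_{\alpha\in\Sigma\setminus B}\bigl(1-y_\alpha\zeta(\bar\alpha)^{-1}\bigr)^{-1}.
\]
Now put $y_\alpha=\gamma_0^{-\alpha}e^{z\tau_\alpha}$. The characters become $\zeta e^{z\tau_B}$ with $\zeta\in Z_B$, and no denominator vanishes for small $z\ne0$. The constant terms at $z=0$ give $\mathcal P(\nu)=\sum_B\delta(\nu+\tau\in\R_{>0}\bar B)\,p_B(\nu)$.
\end{proof}

\subsection{Domains of quasi-polynomiality}
We now conjugate $H$ so that $T_H\subset T$. Let $\mathfrak t_H\subset\R^g$ be the space of real cocharacters of $T_H$. Let $\Xi$ be a set of generators of the extreme rays of the cones $\mathfrak t_H\cap\mathcal C$, where $\mathcal C$ runs over the closed Weyl chambers of $\USp(2g)$.

\begin{theorem}[Theorem \ref{thm-2} (2)]\label{thm-cells}
Let $F$ be a set of dominant weights on which the sign of $\xi\cdot\lambda$ is constant for each $\xi\in W\Xi\cup\Delta^+$. Then $\m_\lambda(H)$ is a quasi-polynomial on $F$. If $H$ is nondegenerate, one can take $\Xi\subset\{0,\pm1\}^g$.
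\end{theorem}

\begin{proof}
The weights $\lambda\in F$ give ample line bundles $\mathcal L_\lambda$ on one and the same flag variety $X=\Sp(2g,\C)/P$. By Borel--Weil--Bott, their spaces of sections are $V_\lambda^*\cong V_\lambda$, and they have no higher cohomology.

We first show that the semistable locus $X^{ss}$ for $H_\C$ is the same for all $\lambda\in F$. By the Hilbert--Mumford criterion, $x$ is semistable if and only if $\mu^{\mathcal L_\lambda}(y,\eta)\ge0$ for all $y\in H^0_\C x$ and all cocharacters $\eta$ of $T_H$. Fix $y$ and a chamber $\mathcal C$. By the Bruhat decomposition, $y$ lies in the orbit of some $wP/P$ under the Borel subgroup whose roots are nonnegative on $\mathcal C$. For $\eta\in\mathcal C$, the least $\eta$-weight occurring in a vector of $V_\lambda$ above $y$ is then $w\lambda\cdot\eta$. Thus $\mu^{\mathcal L_\lambda}(y,\eta)=-w\lambda\cdot\eta$, with $w$ independent of $\lambda$. This is nonnegative on $\mathfrak t_H\cap\mathcal C$ exactly when it is so on the extreme rays, a condition that is constant on $F$.

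Teleman's theorem \cite[Proposition 2.11(a)]{Te} says that, for a reductive group acting on a smooth projective variety with an ample linearized bundle, restriction to the semistable locus is an isomorphism on the invariant part of the cohomology. Apply it to $H^0_\C$ and then take $\pi_0(H)$-invariants. If $X^{ss}$ is empty, then $\m_\lambda(H)=0$ on $F$. Otherwise let $\pi:X^{ss}\to M$ be the projective quotient by $H_\C$, and put $\mathcal F_\lambda=(\pi_*\mathcal L_\lambda)^{H}$. Since $\pi$ is affine, $\m_\lambda(H)$ is the Euler characteristic of the coherent sheaf $\mathcal F_\lambda$.

Choose $\mu_1,\dots,\mu_r\in F$ forming a basis of the span of $F$. For some $N\ge1$, each $\mathcal L_{N\mu_i}$ descends to a line bundle $\mathcal A_i$ on $M$. By the projection formula,
\[
\mathcal F_{\lambda+N\sum k_i\mu_i}\cong\mathcal F_\lambda\otimes\mathcal A_1^{k_1}\otimes\dots\otimes\mathcal A_r^{k_r}.
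\]
By Snapper's theorem \cite{Kl}, the Euler characteristic of the right side is a polynomial in $k\in\Z^r$. This proves the first assertion.

If $H$ is nondegenerate, its nonzero weights on $\C^{2g}$ form, up to sign, a system of coordinates $\theta_i$ on $\mathfrak t_H$. The root hyperplanes cut $\mathfrak t_H$ along hyperplanes $\theta_i=0$ and $\theta_i=\pm\theta_j$. Each extreme ray is therefore spanned by a vector with all $\theta_i\in\{0,\pm1\}$.
\end{proof}

\subsection{Optimality}
The group $T=\U(1)^g$ is the Sato--Tate group of a product of $g$ elliptic curves with distinct CM fields, over a sufficiently large number field. For an open cell $F$, let $q_F$ be the quasi-polynomial on $\Z^g$ that agrees with $\m_\lambda(T)$ on $F$. We recover $F$ from $q_F$ by difference operators of the kind used by Dahmen and Micchelli \cite{DM}.

\begin{theorem}[Theorem \ref{thm-2} (3)]
If $q_F=q_{F'}$, then $F=F'$.
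\end{theorem}

\begin{proof}
The rational function $t^\rho\prod_{\alpha\in\Delta^+}(1-t^\alpha)^{-1}$ is $W$-anti-invariant. For $w\in W$, let $\mathcal E_w$ be its expansion in which $(1-t^\alpha)^{-1}$ is replaced by $\sum_{k\ge0}t^{k\alpha}$ if $w\alpha>0$, and by $-\sum_{k<0}t^{k\alpha}$ if $w\alpha<0$. Then $\mathcal E_w=\sgn(w)\,w^{-1}\mathcal E_1$. Kostant's weight multiplicity formula thus says that $\m_\lambda(T)$ is the coefficient of $t^{\lambda+\rho}$ in $\sum_w\mathcal E_w$.

Let $B\subset\Delta^+$ be a basis of $\R^g$. Multiply $\sum_w\mathcal E_w$ by $t^{-\rho}\prod_{\alpha\in\Delta^+\setminus B}(1-t^\alpha)$, so that only the factors indexed by $B$ remain. If $\nu=\sum_{\alpha\in B}\nu_\alpha\alpha$ with nonzero integers $\nu_\alpha$, the coefficient of $t^\nu$ in the product is
\begin{equation}\label{eq-sign}
\prod_{\alpha\in B}\sgn(\nu_\alpha)\cdot\#\{w\in W:\ w\alpha\text{ and }\nu_\alpha\text{ have the same sign for all }\alpha\in B\}.
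\end{equation}
The set in \eqref{eq-sign} is nonempty, because $B$ is linearly independent.

Let $\xi\in\{0,\pm1\}^g$ have support $\{i_1,\dots,i_k\}$ with $k\ge1$. Put $\mathbf f_r=\xi_{i_r}\mathbf e_{i_r}$, where the $\mathbf e_i$ are the unit vectors. Take for $B$ the positive roots proportional to
\[
\mathbf f_1-\mathbf f_2,\ \dots,\ \mathbf f_{k-1}-\mathbf f_k,\ \ 2\mathbf f_k,\qquad 2\mathbf e_j\quad(\xi_j=0).
\]
Up to fixed nonzero factors, the coordinates of $\nu$ in this basis are $(\mathbf f_1+\dots+\mathbf f_r)\cdot\nu$ for $1\le r\le k$, and $\mathbf e_j\cdot\nu$ for $\xi_j=0$. Their signs are constant on $F$, so \eqref{eq-sign} is constant on $F\cap\Z B$.

Put $(\nabla_\alpha f)(\nu)=f(\nu)-f(\nu-\alpha)$. For $\nu\in F\cap\Z B$ far from the boundary of $F$, the number \eqref{eq-sign} equals $(\prod_{\alpha\in\Delta^+\setminus B}\nabla_\alpha\,q_F)(\nu)$. This quasi-polynomial is therefore constant on all of $\Z B$. Hence $q_F$ determines the value on $F$ of
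\[
\prod_{r=1}^k\sgn\bigl((\mathbf f_1+\dots+\mathbf f_r)\cdot\nu\bigr).
\]
The last factor is $\sgn(\xi\cdot\nu)$, and the others come from vectors of smaller support. By induction on $k$, the function $q_F$ determines the sign of every $\xi$ on $F$, and so it determines $F$.
\end{proof}

To bound the number of open cells, let $r_g$ be the number of regions of the arrangement $\{\xi^\perp\}$ in $\R^g$. A generic line parallel to the last axis meets the arrangement in $3^{g-1}$ points, so $r_g\ge3^{g-1}r_{g-1}$. The number of open cells is $r_g/|W|$, which is at least $3^{g(g-1)/2}/(2^gg!)$.

\section{Branching rules}\label{sec-br}

In this section we prove the remaining rows of Table \ref{tab-main}. We take $g=3$ and $|\lambda|$ even, and keep the notation of Section \ref{sec-g3}.

\subsection{Groups containing $\USp(4)$ or $\U(3)$}
The row $\mathsf{Sp}_6$ is clear. By Lepowsky's branching rule \cite{Le}, the space $V_\lambda^{\USp(4)}$ is zero unless $\lambda_3=0$. In that case it is the irreducible representation of dimension $\lambda_1-\lambda_2+1$ of the complementary $\SU(2)$. With \eqref{eq-eps}, this gives the row $\mathsf{Sp}_4\mathsf X$.

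By the Cartan--Helgason theorem \cite[\S12.3]{GW}, we have $\dim V_\lambda^{\U(3)}=\delta(\lambda\in2\Z^3)$. The ring of regular functions on the adjoint orbit of $\mathrm{diag}(I_3,-I_3)$ in $\mathfrak{sp}_6(\C)$ is $\bigoplus_\lambda V_\lambda\otimes V_\lambda^{\U(3)}$. The other component of $N(\U(3))$ acts on the second factors through the map $Z\mapsto-Z$ of the orbit. The leading $k\times k$ minor of the lower left block of $Z$ is a highest weight vector of weight $(2^k)$. It is nonzero on the orbit, where that block can be any symmetric matrix. A product of such minors of weight $\lambda$ has degree $|\lambda|/2$, so the other component acts by $(-1)^{|\lambda|/2}$.

\subsection{From $\mathtt C_3$ to $\mathtt C_2$}
Write $s=t+t^{-1}$, $d=s^2-4$ and $C_n=t^n+t^{-n}$, with a subscript $j$ on $s$, $d$ and $[n]$ when $t=t_j$. We regard $[n]=[n]_t$ and $C_n$ as polynomials in $s$. Put $w_n(s)=2+(s-2)\delta(n\text{ odd})$. Symbols such as $[\ell]$ and $C_\ell$ denote columns indexed by $\ell_1,\ell_2,\ell_3$. Weyl's formula is
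\begin{equation}\label{eq-weyl}
\chi_\lambda=\frac{\det([\ell]_1,[\ell]_2,[\ell]_3)}{(s_1-s_2)(s_1-s_3)(s_2-s_3)}.
\end{equation}
For $k,k'\in\Z$ put $\XX(k,k')=([k]_1[k']_2-[k']_1[k]_2)/(s_1-s_2)$. When $k>k'>0$, this is $\chi^{\Sp(4)}_{(k-2,k'-1)}$.

\begin{lemma}\label{lem-I}
For $\mathsf X\in\{\mathsf S,\mathsf U\}$, let $I^{\mathsf X}(t_1,t_2)$ be the result of applying $\mathsf X$ to $\chi_\lambda$ in the variable $t_3$. Then
\begin{equation}\label{eq-I}
I^{\mathsf X}=\frac{\det\bigl([\ell]_1,[\ell]_2,Q_\ell(s_1)-Q_\ell(s_2)\bigr)}{(s_1-s_2)^2},\qquad\text{where}\quad Q_n(s):=\mathsf X\Bigl(\frac{[n]-[n]_3}{s-s_3}\Bigr).
\end{equation}
For $n\ge1$ we have $Q_n=\frac12(s[n]-C_n)$ if $\mathsf X=\mathsf S$, and $Q_n=(C_n-w_n)/d$ if $\mathsf X=\mathsf U$.
\end{lemma}

\begin{proof}
Modulo the columns $[\ell]_1$ and $[\ell]_2$, we have
\[
\frac{[\ell]_1-[\ell]_3}{s_1-s_3}-\frac{[\ell]_2-[\ell]_3}{s_2-s_3}\equiv\frac{(s_1-s_2)\,[\ell]_3}{(s_1-s_3)(s_2-s_3)}.
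\]
Thus \eqref{eq-I} follows from \eqref{eq-weyl}. From $[n+1]=s[n]-[n-1]$ we get $Q_{n+1}=sQ_n-Q_{n-1}+\mathsf X([n])$, with $Q_1=0$ and $Q_2=1$. For $n\ge2$ we have $\mathsf S([n])=0$ and $\mathsf U([n])=\delta(n\text{ odd})$. The stated expressions satisfy these conditions.
\end{proof}

Put $Z_1=\cyc[\ell_i-\ell_j]_1[\ell_k]_2$ and $Z_2=\cyc[\ell_k]_1[\ell_i-\ell_j]_2$. The identity
\begin{equation}\label{eq-sub}
[k]C_{k'}-[k']C_k=2[k-k']
\end{equation}
gives $\det([\ell]_1,[\ell]_2,C_\ell(t_1))=-2Z_1$ and $\det([\ell]_1,[\ell]_2,C_\ell(t_2))=2Z_2$. Hence
\begin{equation}\label{eq-IS0}
I^{\mathsf S}=(Z_1+Z_2)/(s_1-s_2)^2.
\end{equation}
Let $E_n=s_1s_2+4$ for odd $n$, and $E_n=2(s_1+s_2)$ for even $n$. Then
\begin{gather*}
w_n(s_2)d_1-w_n(s_1)d_2=(s_1-s_2)E_n,\qquad Z_2-Z_1=(s_1-s_2)\cyc\XX(\ell_k,\ell_i-\ell_j),\\
2(Z_1d_2+Z_2d_1)=(Z_1+Z_2)(d_1+d_2)+(Z_2-Z_1)(s_1^2-s_2^2).
\end{gather*}
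Inserting these in \eqref{eq-I} for $\mathsf X=\mathsf U$, we obtain
\begin{equation}\label{eq-IU}
d_1d_2\,I^{\mathsf U}=-(d_1+d_2)I^{\mathsf S}-(s_1+s_2)\cyc\XX(\ell_k,\ell_i-\ell_j)+\cyc E_{\ell_k}\XX(\ell_i,\ell_j).
\end{equation}

\subsection{Types $\mathsf B(a;Y)\mathsf X$}
Put $t_1=au$, $t_2=a^{-1}u$ and $D=u^2+u^{-2}-a^2-a^{-2}=(t_1-t_1^{-1})(t_2-t_2^{-1})$. Then
\begin{gather*}
s_1-s_2=(a-a^{-1})(u-u^{-1}),\qquad s_1+s_2=A(u+u^{-1}),\qquad s_1s_2+4=D+2A^2,\\
d_1d_2=D^2,\qquad-(d_1+d_2)=(2-A^2)D+A^2(4-A^2).
\end{gather*}
Expanding $D[k]_1[k']_2=(t_1^k-t_1^{-k})(t_2^{k'}-t_2^{-k'})$ gives
\begin{align}
D\,\XX(k,k')&=[k+k']_u[k-k']_a-[k-k']_u[k+k']_a,\label{eq-X}\\
D\,([k]_1[k']_2+[k']_1[k]_2)&=C_{k+k'}(u)C_{k-k'}(a)-C_{k-k'}(u)C_{k+k'}(a).\notag
\end{align}
The sum and difference of $\ell_k$ and $\ell_i-\ell_j$ are $2n_j$ and $2n_i$. Using \eqref{eq-IS0} and $C_{2n}=2+d[n]^2$, we deduce
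\begin{equation}\label{eq-IS}
D\,I^{\mathsf S}=\cyc[n_k]_u^2\bigl([n_j]_a^2-[n_i]_a^2\bigr),\qquad
D\cyc\XX(\ell_k,\ell_i-\ell_j)=\cyc[2n_k]_u\bigl([2n_j]_a-[2n_i]_a\bigr).
\end{equation}
These are identities of Laurent polynomials, so they hold for every value of $a$.

We have $D=u^2(1-a^2u^{-2})(1-a^{-2}u^{-2})$ and $s_1s_2=u^2(1+a^2u^{-2})(1+a^{-2}u^{-2})$. By \eqref{eq-ct},
\[
\Bigl\langle\frac{[n]_u}{D^r}\Bigr\rangle_Y=F_r(n),\qquad
\Bigl\langle\frac{[n]_u^2}{D^r}\Bigr\rangle_Y=G_r(n),\qquad
\Bigl\langle\frac{[n]_u}{Ds_1s_2}\Bigr\rangle_Y=\Psi(n).
\]
Since $F_r$ vanishes at even integers, it follows that
\[
\Bigl\langle\frac{-(d_1+d_2)[n]_u^2}{D^3}\Bigr\rangle_Y=\Theta(n),\qquad
\Bigl\langle\frac{E_n[n]_u}{D^3}\Bigr\rangle_Y=\Gamma(n).
\]
The row $\mathsf{BS}$ now follows from \eqref{eq-IS}. For $\mathsf{BU}$, substitute \eqref{eq-X} and \eqref{eq-IS} in \eqref{eq-IU}, and note that $s_1+s_2=\frac12E_{2n_k}$ and $E_{\ell_k}=E_{\ell_i\pm\ell_j}$. For $\mathsf{BJ}$, formula \eqref{eq-weyl} gives
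\[
s_1s_2\,\chi_\lambda(t_1,t_2,\ii)=\cyc[\ell_k]_\ii\,\XX(\ell_i,\ell_j),
\]
and we apply \eqref{eq-X}.

\subsection{Types $\mathsf K(b)\mathsf X$}
Here the character factors, as in the factorization theorems of Ayyer and Kumari \cite{AK}. It suffices to treat generic $b$. Put $(t_1,t_2,t_3)=(b,-b,t)$ in \eqref{eq-weyl}, and subtract the first column from the second. Since $[n]_{-b}=(-1)^{n-1}[n]_b$, the determinant is $0$ if all $\ell_k$ are even. Otherwise the only nonzero entry of the new column is $-2[e]_b$, and we get
\[
\chi_\lambda(b,-b,t)=\sigma\,[e/2]_{b^2}\bigl([q]_bR_p-[p]_bR_q\bigr),\qquad R_n:=\frac{[n]_t-[n]_b}{s^2-(b+b^{-1})^2}.
\]
From $\sum_{k\ge0}[2k+1]_tz^k=(1+z)/((1+z)^2-s^2z)$ we obtain
\[
\sum_{k\ge0}R_{2k+1}z^k=\frac z{(1-b^2z)(1-b^{-2}z)}\sum_{k\ge0}[2k+1]_tz^k.
\]
By \eqref{eq-eps}, $\mathsf X(R_n)=\h_{(n-3)/2}(b^2,b^{-2},\varepsilon_{\mathsf X})$ for odd $n>0$. This proves the row $\mathsf K(b)\mathsf X$.

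\subsection{Types $\mathsf{SSS}$, $\mathsf{SSU}$, $\mathsf{SSJ}$, $\mathsf{SUU}$ and $\mathsf{SUJ}$}
The first identity in \eqref{eq-IS} can be written as
\[
D\,I^{\mathsf S}=([n_3]_u^2-[n_2]_u^2)([n_2]_a^2-[n_1]_a^2)-([n_2]_u^2-[n_1]_u^2)([n_3]_a^2-[n_2]_a^2).
\]
Since $[n+1]^2-[n]^2=[2n+1]$, formula \eqref{eq-X} gives
\begin{equation}\label{eq-inter}
I^{\mathsf S}=\sum_{v=n_2}^{n_3-1}\ \sum_{z=|n_1|}^{n_2-1}\chi^{\Sp(4)}_{(v+z-1,\,v-z-1)}.
\end{equation}
This is a low rank analogue of Knapp's branching theorem \cite{Kn}.

The entries for $G_{3,3}$, $G_{1,3}$, $N(G_{1,3})$, $F$ and $F_{\mathtt a}$ in \cite[Theorem 1.1]{LO}, with $b=v-z-1$, give the following values on the summand of \eqref{eq-inter}:
\begin{gather*}
\mathsf{SS}:\ \delta(z=0),\qquad\mathsf{SU}:\ 1,\qquad\mathsf{SJ}:\ (-1)^z,\\
\mathsf{UU}:\ (v+\tfrac12)(z+\tfrac12)-z(z+1)-\tfrac14(-1)^{v+z},\qquad
\mathsf{UJ}:\ \tfrac12(-1)^z+\tfrac12(-1)^{\lfloor(v-1)/2\rfloor+\lfloor z/2\rfloor}.
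\end{gather*}
In \eqref{eq-inter}, $v$ takes $c_1$ values, and $z$ takes $c_2$ values beginning with $c_3$. This proves the rows $\mathsf{SSS}$, $\mathsf{SSU}$ and $\mathsf{SSJ}$. The sum for $\mathsf{SUU}$ is
\[
\tfrac14(n_3^2-n_2^2)(n_2^2-c_3^2)-\tfrac13c_1(n_2^3-n_2-c_3^3+c_3)+\tfrac14\delta(c_1c_2\text{ odd}),
\]
and we substitute $n_2=c_2+c_3$ and $n_3=c_1+c_2+c_3$. The sum for $\mathsf{SUJ}$ telescopes, because
\[
(-1)^{\lfloor(v-1)/2\rfloor}=\sin\tfrac{\pi v}2-\sin\tfrac{\pi(v+1)}2,\qquad
(-1)^{\lfloor z/2\rfloor}=\cos\tfrac{\pi z}2-\cos\tfrac{\pi(z+1)}2.
\]

\subsection{Type $\mathsf{UUJ}$}
From now on $Q_n=(C_n-w_n)/d$, and $\CT$ refers to the variable $t$. We need $\CT I^{\mathsf U}(t,\ii)$. Note that $Q_n(0)=\delta(n\equiv2\bmod4)$, and that $[n]_\ii=0$ for even $n$. Expanding \eqref{eq-I} along its middle column gives
\[
s^2I^{\mathsf U}(t,\ii)=\sigma\bigl([q]_\ii M_p-[p]_\ii M_q\bigr),\qquad M_n:=[e]Q_n-[n]\bigl(Q_e-Q_e(0)\bigr).
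\]
For odd $n$, identity \eqref{eq-sub} shows that
\[
M_n=\frac{2[e-n]+2[n]-[e+1]-[e-1]}d+\delta(4\nmid e)\,[n].
\]
For odd $n>0$, formula \eqref{eq-ct} gives
\[
\CT\frac{[n]}{s^2d}=\h_{(n-5)/2}(1,1,1,-1,-1)=\kappa(n),\qquad
\CT\frac{[n]}{s^2}=\h_{(n-3)/2}(1,-1,-1)=\frac{1-n[n]_\ii}4.
\]
The equality $\CT([n]/(s^2d))=\kappa(n)$ extends to negative odd $n$, as both sides are odd in $n$. Hence $\CT(M_n/s^2)=\Omega(n)$, as required.

\subsection{Type $\mathsf{UUU}$}
Write $f(s)=[\ell]$ and $Q(s)=Q_\ell(s)$, and put $\mathcal W=\det(f,f',Q)$, where the prime is $d/ds$. The numerator of \eqref{eq-I} is the sum of $\det(f(s_1),f(s_2),Q(s_1))$ and the same expression with $s_1$ and $s_2$ exchanged. Insert the Taylor formula
\[
f(s_2)=f(s_1)+(s_2-s_1)f'(s_1)+(s_2-s_1)^2\frac\partial{\partial s_1}\frac{f(s_1)-f(s_2)}{s_1-s_2}
\]
in the first expression, and its mirror image in the second. By the definition of $Q$, the value of $\mathsf{UUU}$ on $\chi_\lambda$ is
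\begin{equation}\label{eq-UUU}
2\CT\det(f,Q',Q)-\mathsf{UU}\Bigl(\frac{\mathcal W(s_1)-\mathcal W(s_2)}{s_1-s_2}\Bigr).
\end{equation}

The polynomial $\mathcal W$ is odd, because $\ell_1+\ell_2+\ell_3$ is even. Since $\sum_j\binom{2j}j\binom{2k-2j}{k-j}=4^k$, the second average in \eqref{eq-UUU} is $\frac12\mathcal W(2)$. At $s=2$ we have $[n]=n$, $[n]'=(n^3-n)/6$ and $Q_n=\lfloor n^2/4\rfloor$. Thus
\[
\tfrac12\mathcal W(2)=\tfrac1{12}\det\bigl(\ell_i,\ \ell_i^3,\ \lfloor\ell_i^2/4\rfloor\bigr).
\]

For the first term, use $C_n'=n[n]$ and $w_{\ell_k}'=o_k$. With \eqref{eq-sub} and $d[k][k']=C_{k+k'}-C_{k-k'}$, we find
\begin{align*}
d^2\det(f,Q',Q)&=\det\bigl([\ell],\ \ell[\ell]-o,\ C_\ell-w_\ell\bigr)\\
&=\frac1d\cyc(\ell_i-\ell_j)\bigl(w_{\ell_k}C_{\ell_i+\ell_j}-w_{\ell_k}C_{\ell_i-\ell_j}-2C_{2n_k}\bigr)\\
&\qquad+2\cyc\bigl(o_k[\ell_i-\ell_j]+(o_i-o_j)[\ell_k]\bigr).
\end{align*}
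By \eqref{eq-ct}, we have $\CT(w_nC_n/d^3)=\beta(n)$ and $\CT([n]/d^2)=\phi(n)$. Since $\ell_k\equiv\ell_i\pm\ell_j\pmod2$, formula \eqref{eq-UUU} becomes the last row of Table \ref{tab-main}. This finishes the proof of Theorem \ref{thm-g3}.\qed

\end{document}
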